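\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}

\title{On the minimum number of spanning trees in graphs with odd edge-connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C35; Secondary 05C05, 05C30, 05C40}
\keywords{spanning tree, edge-connectivity, resistance curvature, effective resistance}

\begin{document}
\begin{abstract}
A multigraph is called $k$-edge-connected if each of its edge cuts has at least $k$ edges.
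Ok and Thomassen determined the minimum number of spanning trees of such a graph for even $k$, and left the odd case open.
In this paper, we use resistance curvature to solve their problem for all sufficiently large odd $k$.
First, we prove that for every odd $k\ge 43$, a $k$-edge-connected multigraph on $n$ vertices has at least $((k+1)/2)^{n-1}$ spanning trees, which gives the exact exponential growth rate.
We then show that for all sufficiently large odd $k$ and every $n\ge 7$, the unique minimizer is the $n$-cycle in which one edge has multiplicity $(k-1)/2$ and all others have multiplicity $(k+1)/2$.
Finally, we show that the condition $n\ge 7$ cannot be relaxed to $n\ge 6$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The number of spanning trees is a basic measure of how well a graph is connected, and it plays a central role in electrical network theory and network reliability.
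It is therefore natural to ask how small this number can be under a degree or connectivity condition.
For simple graphs with given degrees, this was studied by Alon~\cite{Alon} and Kostochka~\cite{Kostochka}.
For connected regular multigraphs, see Pek\'arek, Sereni, and Yilma~\cite{PSY} and the references therein.
For a given edge-connectivity, the starting point is the work of Lomonosov and Polesskii~\cite{LP}, who showed that a cycle with uniform edge multiplicities is the least reliable network.

Throughout, graphs are finite and loopless and may have parallel edges.
Let $\tau(G)$ denote the number of spanning trees of $G$.
Let $t_k(n)$ be the minimum of $\tau(G)$ over all $k$-edge-connected graphs $G$ on $n$ vertices, and put
\[
   c_k:=\liminf_{n\to\infty}t_k(n)^{1/n}.
\]
Ok and Thomassen~\cite{OT} proved the following.

\begin{theorem}[Ok and Thomassen~\cite{OT}]\label{thm:OT}
The following statements hold.
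\begin{enumerate}
   \item For all $k$ and $n\ge 2$, we have $t_k(n)\ge n(k/2)^{n-1}$, with equality when $k$ is even.
   \item If $k$ is odd, then $c_k>k/2$. Moreover, $c_3>1.77$ and $c_5>2.75$.
\end{enumerate}
\end{theorem}

For even $k$, the minimum is attained by the $n$-cycle with all multiplicities equal to $k/2$.
For odd $k$, we write
\[
   a:=\frac{k-1}{2},\qquad b:=\frac{k+1}{2},
\]
and we let $C_{k,n}$ be the $n$-cycle in which one edge has multiplicity $a$ and the others have multiplicity $b$.
This graph is $k$-edge-connected, and its number of spanning trees is
\[
   T_n:=b^{n-1}+(n-1)ab^{n-2}=b^{n-2}(an+1).
\]
Thus $k/2<c_k\le (k+1)/2$.

The graph $C_{k,n}$ looks wasteful, since all but two of its vertices have degree $k+1$.
For $k=3$ it is indeed not optimal, because prisms show that $c_3\le\sqrt{2+\sqrt3}<2$.
For larger odd $k$, however, Ok and Thomassen~\cite{OT} found a surprising phenomenon: their best $k$-regular examples have exponentially more spanning trees than $C_{k,n}$.
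Their observations raise the following question.

\begin{question}[{see~\cite{OT}}]\label{q:OT}
Let $k\ge5$ be odd.
Is $c_k=(k+1)/2$?
More strongly, is $t_k(n)=\tau(C_{k,n})$ for all large $n$?
\end{question}

To our knowledge, the value of $c_k$ has not previously been determined for any odd $k\ge3$.
Our first result determines it for all but finitely many $k$.

\begin{restatable}{theorem}{growth}\label{thm:growth}
Let $k\ge43$ be odd.
Then every $k$-edge-connected graph $G$ on $n$ vertices satisfies $\tau(G)\ge((k+1)/2)^{n-1}$.
Consequently, $c_k=c_{k+1}=(k+1)/2$.
\end{restatable}

Our second result gives the exact minimum and the extremal graph.

\begin{restatable}{theorem}{exact}\label{thm:exact}
There is an absolute constant $k_0$ such that the following holds for every odd $k\ge k_0$ and every $n\ge7$.
If $G$ is a $k$-edge-connected graph on $n$ vertices, then $\tau(G)\ge T_n$, with equality if and only if $G$ is isomorphic to $C_{k,n}$.
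\end{restatable}

The statement fails for $n=6$; see Example~\ref{ex:prism}.
Together, Theorems~\ref{thm:OT} and~\ref{thm:exact} determine $t_k(n)$ for all sufficiently large $k$ and all $n\ge7$.
We do not settle the small odd cases: $c_k$ remains unknown for odd $k$ with $3\le k\le41$, and we have not computed $k_0$.

Our main tool is the resistance curvature of Devriendt and Lambiotte~\cite{DL}.
The \emph{relative resistance} $r_e$ of an edge $e$ in a connected graph is the probability that a uniformly random spanning tree contains $e$.
The \emph{resistance curvature} of a vertex $v$ is
\[
   p_v:=1-\frac12\sum_{e\ni v}r_e.
\]
The vector $(r_e)$ is a point of the spanning tree polytope.
In particular, its coordinates sum to $n-1$, which is Foster's theorem~\cite{Foster}, and hence
\begin{equation}\label{eq:foster}
   \sum_{v}p_v=1.
\end{equation}

Building on Devriendt~\cite{Devriendt}, Agrahari, Bibby, Boros, Garcia, Heidercheidt, and Wang~\cite[Section~3]{ABBGHW} recently showed that certain graphs admit no edge weights of nonnegative curvature.
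They sum the vertex loads of a point of the spanning tree polytope, estimate the loads from the local structure, and contradict the known total.
We use this idea with the inequalities reversed.
In a minimal counterexample, contracting one or two edges cannot reduce the number of spanning trees by much.
We show that this forces every load to be large, so that the total curvature is too small for~\eqref{eq:foster}.
The comparison of Foster's theorem with edgewise lower bounds also appears in the work of Coppersmith, Feige, and Shearer~\cite{CFS} on random walks.
Edgewise bounds alone are not enough here, and the gain from $k/2$ to $(k+1)/2$ comes from the correlations between pairs of edges at a vertex.

\subsection*{Organization}
In Section~\ref{sec:prelim}, we collect the facts on resistances and contractions that we need.
We prove Theorem~\ref{thm:growth} in Section~\ref{sec:growth}.
In Section~\ref{sec:bounded}, we prove Theorem~\ref{thm:exact} for each fixed $n$ and give the example on six vertices.
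Finally, in Section~\ref{sec:exact}, we complete the proof of Theorem~\ref{thm:exact}.

\section{Resistances and Contractions}\label{sec:prelim}

For a vertex set $S$ of a graph $G$, let $d(S)$ be the number of edges with exactly one end in $S$, and write $d(v)$ for the degree of $v$.
The set of all edges joining two given adjacent vertices is called a \emph{bundle}, and its size is its \emph{multiplicity}.
Let $G/S$ be the graph obtained by identifying the vertices of $S$ and deleting loops.
If $G$ is $k$-edge-connected, then so is $G/S$; here we regard the one-vertex graph as $k$-edge-connected.

Fix a vertex $v$ of a connected graph $G$.
We use $i,j,x,y,w$ for neighbors of $v$, and sums over these letters run over the distinct neighbors of $v$.
Let $\mu_i$ be the multiplicity of the bundle $vi$.
Let $\Gamma$ be the inverse of the matrix obtained from the Laplacian of $G$ by deleting the row and column of $v$.
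The following facts are standard; see~\cite[Chapters~2 and~4]{LyonsPeres}.
We indicate the proofs for completeness.

\begin{lemma}\label{lem:green}
The matrix $\Gamma$ is symmetric, and the following hold for neighbors $i,j,w$ of $v$.
\begin{enumerate}[label=(\roman*)]
   \item $\Gamma_{ii}=\tau(G/\{v,i\})/\tau(G)$, which is the relative resistance of each edge between $v$ and $i$;
   \item $\Gamma_{ii}\Gamma_{jj}-\Gamma_{ij}^2=\tau(G/\{v,i,j\})/\tau(G)$ for $i\ne j$;
   \item $\sum_j\mu_j\Gamma_{ij}=1$; and
   \item $0\le\Gamma_{ij}\le\Gamma_{jj}$ and $\Gamma_{iw}\Gamma_{wj}\le\Gamma_{ww}\Gamma_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the matrix-tree theorem and Jacobi's formula for the minors of an inverse matrix.
The matrix $\Gamma^{-1}$ maps the all-ones vector to the vector of multiplicities of the bundles at $v$, which gives (iii).
For (iv), recall that $\Gamma_{ij}/\Gamma_{jj}$ is the probability that simple random walk from $i$ reaches $j$ before $v$.
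One way to do so is to reach $w$ before $v$ and then to reach $j$ before $v$.
\end{proof}

We will rescale $\Gamma$ by a number $B>0$, chosen so that $1/B$ is a lower bound for the relative resistances.
Put
\[
   g_{ij}:=B\Gamma_{ij},\qquad u_i:=g_{ii},\qquad \eps_i:=u_i-1,\qquad \delta_i:=\mu_i\eps_i.
\]
By Lemma~\ref{lem:green},
\begin{align}
   &\sum_i\mu_iu_i=d(v)+\sum_i\delta_i=2B(1-p_v),\label{eq:load}\\
   &\sum_j\mu_jg_{ij}=B,\label{eq:row}\\
   &0\le g_{ij}\le u_j,\qquad g_{iw}g_{wj}\le u_wg_{ij}.\label{eq:path}
\end{align}
We refer to~\eqref{eq:row} as the \emph{row equation} of $i$.

\section{The Exponential Growth Rate}\label{sec:growth}

In this section, we take $B=b$.
Theorem~\ref{thm:growth} follows from the next lemma, which shows that a vertex of positive curvature always supplies a good contraction.

\begin{lemma}\label{lem:local}
Let $k\ge43$ be odd, and let $v$ be a vertex of a connected graph with $d(v)\ge k$ and $p_v>0$.
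Then either $u_i\le1$ for some neighbor $i$, or $u_iu_j-g_{ij}^2\le1$ for some distinct neighbors $i,j$.
\end{lemma}

\begin{proof}
Suppose instead that
\begin{equation}\label{eq:pair}
   \eps_i>0\quad\text{for all } i,\qquad g_{ij}^2<u_iu_j-1\quad\text{for all } i\ne j.
\end{equation}
Note that $b\ge22$ and $a\ge21$.
By~\eqref{eq:load}, we have $d(v)+\sum_i\delta_i<2b=k+1$.
Hence
\begin{equation}\label{eq:budget}
   d(v)=k,\qquad \sum_i\delta_i<1.
\end{equation}
The row equation gives $\mu_i<\mu_iu_i\le b$, so $\mu_i\le a$ for every $i$.
In particular, $v$ has at least three neighbors.
Label them so that $\mu_1\ge\mu_2\ge\mu_3\ge\cdots$, and let $L:=\sum_{i\ge3}\mu_i\ge1$.

\smallskip
\noindent\emph{Step 1: we show that $L\le6$.}
Fix a neighbor $i$, and write $s:=b-\mu_i\ge1$.
By the row equation, the Cauchy--Schwarz inequality, and~\eqref{eq:pair},
\[
   \frac{(s-\delta_i)^2}{k-\mu_i}
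   \le\sum_{j\ne i}\mu_jg_{ij}^2
   <u_i(2b-\mu_iu_i)-(k-\mu_i)
   =1+2s\eps_i-\mu_i\eps_i^2.
\]
Thus $s^2-2s\mu_i\eps_i<(k-\mu_i)(1+2s\eps_i)$, which rearranges to $2ks\eps_i>s^2-(k-\mu_i)$.
Since $k-\mu_i<b+s$, we obtain $2k\delta_i>f(\mu_i)$, where
\[
   f(m):=m\,h(m),\qquad h(m):=b-m-1-\frac{b}{b-m}\qquad(0\le m<b).
\]
As all $\delta_i$ are positive, \eqref{eq:budget} now gives
\begin{equation}\label{eq:fsum}
   \sum_{i\in I}f(\mu_i)<2k<4b\qquad\text{for every set $I$ of neighbors}.
\end{equation}
The function $h$ is decreasing, while $f$ is concave and is decreasing on $[b/2,b)$.
Since $b\ge22$, we have
\begin{gather*}
   f(7)\ge7\Bigl(b-8-\frac{22}{15}\Bigr)\ge4b-2=2k,\qquad
   f\Bigl(\frac b2\Bigr)=\frac b2\Bigl(\frac b2-3\Bigr)\ge4b,\\
   f\Bigl(\frac{2b}3\Bigr)=\frac{2b}3\Bigl(\frac b3-4\Bigr)>2b,\qquad
   f\Bigl(\frac{3b}4\Bigr)=\frac{3b}4\Bigl(\frac b4-5\Bigr)>0.
\end{gather*}

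Suppose that $L\ge7$.
If $\mu_3\le7$, then $\sum_{i\ge3}f(\mu_i)\ge Lh(7)\ge f(7)\ge2k$.
If $7<\mu_3\le b/2$, then $f(\mu_3)\ge2k$ by concavity.
Finally, suppose that $\mu_3>b/2$.
Then $\mu_3\le k/3<2b/3$ and $\mu_3\le\mu_2\le(k-\mu_3)/2<b-\mu_3/2$, so
\[
   f(\mu_2)+f(\mu_3)\ge f(b-\mu_3/2)+f(\mu_3).
\]
The right-hand side is a concave function of $\mu_3$, and it exceeds $4b$ at both $\mu_3=b/2$ and $\mu_3=2b/3$.
Each case contradicts~\eqref{eq:fsum}.
Hence $L\le6$.

\smallskip
\noindent\emph{Step 2: a light neighbor is close to one of the two heavy neighbors.}
Let $\{x,y\}=\{1,2\}$, and let $W$ be the set of remaining neighbors.
We have $\mu_x+\mu_y=k-L$, and so $\mu_x,\mu_y\ge b-L\ge16$.
For $w\in W$, the row equation of $w$, together with~\eqref{eq:path} and~\eqref{eq:budget}, gives
\[
   a(g_{wx}+g_{wy})\ge b-\sum_{j\in W}\mu_ju_j>b-L-1=a-L.
\]
Thus $g_{wx}+g_{wy}>\sigma:=1-L/a$ for every $w\in W$.
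Adding the row equations of $x$ and $y$, we get
\[
   (k-L)g_{xy}=2b-\mu_xu_x-\mu_yu_y-\sum_{w\in W}\mu_w(g_{wx}+g_{wy})<1+L-L\sigma=1+\frac{L^2}{a}.
\]
Now fix $w\in W$ with $\eps_w$ minimum, so that $L\eps_w\le\sum_{j\in W}\delta_j<1$.
By symmetry, we may assume that $\alpha:=g_{wx}\ge\beta:=g_{wy}$.
By~\eqref{eq:path},
\[
   \alpha\beta\le u_wg_{xy}<\Bigl(1+\frac1L\Bigr)\frac{1+L^2/21}{43-L}.
\]
The last expression is less than $0.05$ for $L\in\{1,2,3\}$ and less than $0.09$ for $L\in\{4,5,6\}$.
In these two ranges, $\alpha+\beta>6/7$ and $\alpha+\beta>5/7$, respectively.
Using $(\alpha-\beta)^2=(\alpha+\beta)^2-4\alpha\beta$, we conclude that
\begin{equation}\label{eq:alpha}
\begin{aligned}
   &\alpha-\beta>0.73\quad\text{and}\quad\alpha>0.79&&\text{if } L\le3,\\
   &\alpha-\beta>0.38\quad\text{and}\quad\alpha>0.54&&\text{if } 4\le L\le6.
\end{aligned}
\end{equation}

\smallskip
\noindent\emph{Step 3: the contradiction.}
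Since $u_w<2$, \eqref{eq:pair} gives $\alpha^2<\eps_w+2\eps_x$.
If $L\ge2$, then $\mu_x\ge2L$ yields
\[
   L\alpha^2<L\eps_w+\mu_x\eps_x<1,
\]
which contradicts~\eqref{eq:alpha}.
Hence $L=1$ and $\mu_x=\mu_y=a$.
Subtracting the row equations of $x$ and $y$ gives $\alpha-\beta=a(\eps_y-\eps_x)$.
Therefore
\[
   \alpha^2+\alpha-\beta<\eps_w+2\eps_x+a(\eps_y-\eps_x)\le\delta_w+\delta_y<1,
\]
which again contradicts~\eqref{eq:alpha}.
\end{proof}

We can now prove Theorem~\ref{thm:growth}, whose statement we repeat.

\growth*

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial.
Let $n\ge2$.
By~\eqref{eq:foster}, some vertex $v$ has $p_v>0$, and $d(v)\ge k$ by edge-connectivity.
By Lemmas~\ref{lem:green} and~\ref{lem:local}, there is a set $S$ of two or three vertices with $\tau(G)\ge b^{|S|-1}\tau(G/S)$.
The graph $G/S$ is $k$-edge-connected, so $\tau(G/S)\ge b^{n-|S|}$ by induction.
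Thus $\tau(G)\ge b^{n-1}$.
The graphs $C_{k,n}$ show that $c_k\le b$, and $c_{k+1}=b$ by Theorem~\ref{thm:OT}.
\end{proof}

\section{Graphs of Bounded Order}\label{sec:bounded}

In this section, we fix $n$ and let $k$ tend to infinity.
A \emph{weighting} assigns a real number $y_e\ge0$ to each pair $e$ of vertices.
We write $\tau(y)$ for the sum of $\prod_{e\in T}y_e$ over all trees $T$ on the vertex set.
The weighting $y/e$ is obtained by identifying the two vertices of $e$ and adding the weights of pairs that become equal.
The inequality in the next lemma is Theorem~\ref{thm:OT}(1) in weighted form, and its proof is the averaging argument behind Karger's contraction algorithm~\cite{Karger}.
We include it because we need the case of equality.

\begin{lemma}\label{lem:weighted}
Let $y$ be a weighting on $n\ge2$ vertices in which every cut has weight at least $2$.
Then $\tau(y)\ge n$.
If $n\ge3$ and equality holds, then $y$ is the indicator vector of a Hamiltonian cycle.
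\end{lemma}

\begin{proof}
The case $n=2$ is clear.
For $n\ge3$, induction gives
\[
   (n-1)\tau(y)=\sum_ey_e\,\tau(y/e)\ge(n-1)\sum_ey_e\ge(n-1)n.
\]
Suppose that equality holds.
Then every vertex has weighted degree $2$, and $\tau(y/e)=n-1$ whenever $y_e>0$.
By the same argument, or directly if $n=3$, every vertex of such a $y/e$ has weighted degree $2$.
The merged vertex has weighted degree $4-2y_e$, so $y_e=1$.
Thus $y$ is the indicator vector of a connected $2$-regular simple graph.
\end{proof}

\begin{proposition}\label{prop:bounded}
Fix $n\ge7$.
For all sufficiently large odd $k$, every $k$-edge-connected graph $G$ on $n$ vertices with $\tau(G)\le T_n$ is isomorphic to $C_{k,n}$.
\end{proposition}

\begin{proof}
Suppose that there is a sequence of counterexamples $G$ on a common vertex set, with $k\to\infty$.
Let $\mu$ be the vector of multiplicities of $G$, and put $y=\mu/a$.
All cuts of $y$ have weight at least $2$, and $\tau(y)\le T_n/a^{n-1}=n+o(1)$.
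Since $\tau(y)\ge y_e\tau(y/e)\ge y_e$, the vectors $y$ are bounded.
By Lemma~\ref{lem:weighted}, we may pass to a subsequence along which $y$ converges to the indicator vector $\mathbf 1_C$ of a cycle $C=v_1v_2\cdots v_nv_1$.
Thus $z:=\mu-a\mathbf 1_C$ is an integer vector with $\|z\|=o(a)$.

For $1\le i<j\le n$, let $X_{ij}:=\{v_{i+1},\ldots,v_j\}$ and
\[
   D_{ij}=D_{ji}:=d(X_{ij})-2a\ge1,\qquad D:=\sum_{i<j}D_{ij}.
\]
Then $D_{ij}$ is the sum of $z_e$ over the pairs $e$ separated by $X_{ij}$.
Taking indices modulo $n$ and putting $D_{ii}=0$, we have
\begin{equation}\label{eq:recover}
   2z_{v_iv_j}=D_{i-1,j-1}+D_{ij}-D_{i-1,j}-D_{i,j-1}\qquad(i\ne j).
\end{equation}
In particular, $\|z\|=O(D)$.

Let $e$ be a pair of vertices at distance $\ell$ in $C$.
The partial derivative of $\tau$ at $\mathbf 1_C$ with respect to $y_e$ is $\tau(C/e)=\ell(n-\ell)$.
This is also the number of sets $X_{ij}$ that separate $e$.
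Taylor's formula therefore gives
\[
   \tau(G)=a^{n-1}\tau(\mathbf 1_C+z/a)=a^{n-2}\bigl(an+D+O(\|z\|^2/a)\bigr)=a^{n-2}\bigl(an+(1+o(1))D\bigr).
\]
On the other hand, $T_n=a^{n-2}\bigl(an+(n-1)^2+o(1)\bigr)$.
Since $D$ is an integer, we obtain $D\le(n-1)^2$ for large $k$, that is,
\begin{equation}\label{eq:D}
   \sum_{i<j}(D_{ij}-2)\le-(n-1).
\end{equation}

Color each index $i\in\{1,\ldots,n\}$ by the parity of $d(v_1)+\cdots+d(v_i)$.
Then $D_{ij}$ is odd if and only if $i$ and $j$ have different colors.
Let the color classes have sizes $p\le q$.
By~\eqref{eq:D}, we have $p\ge1$.
Let $H$ be the bipartite graph on $\{1,\ldots,n\}$ whose edges are the pairs $ij$ with $D_{ij}=1$.

We claim that $H$ is outerplanar; this is the familiar fact that minimum cuts of odd size do not cross~\cite{DKL}.
Indeed, suppose that $i<j<l<m$ and $D_{il}=D_{jm}=1$.
Submodularity and symmetry of the cut function give
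\[
   D_{ij}+D_{lm}\le2,\qquad D_{jl}+D_{im}\le2.
\]
Then $i,j,l$ span a triangle of $H$, which is impossible.
Hence no two edges of $H$ cross when the indices are placed in order on a circle.

Adding a new vertex adjacent to the class of size $q$ gives a simple planar bipartite graph on $n+1$ vertices.
Thus $|E(H)|+q\le2(n+1)-4$, and so $|E(H)|\le n+p-2$.
Pairs of the same color have $D_{ij}\ge2$, and pairs of different colors that are not edges of $H$ have $D_{ij}\ge3$.
Therefore
\[
   \sum_{i<j}(D_{ij}-2)\ge pq-2|E(H)|\ge pq-2(n+p-2)=-(n-1)+(p-1)(q-3).
\]
Since $n\ge7$, we have $q\ge4$.
Hence~\eqref{eq:D} forces $p=1$ and equality throughout.
Thus $D_{ij}=1$ for the pairs containing one particular index, and $D_{ij}=2$ for all other pairs.
These are the values for $C_{k,n}$, and they determine $G$ by~\eqref{eq:recover}.
This is a contradiction.
\end{proof}

\begin{example}\label{ex:prism}
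Let $k\ge3$ be odd.
Take the cycle $v_1v_2\cdots v_6v_1$ with all multiplicities equal to $a$, and add the single edges $v_1v_3$, $v_4v_6$, and $v_2v_5$.
The underlying simple graph is the triangular prism, so every cut with only two bundles of the cycle contains an added edge.
Hence this graph is $k$-edge-connected.
By the matrix-tree theorem, its number of spanning trees is
\[
   a^2(a+2)(2a+3)(3a+2)=T_6-(8a^3+18a^2+10a+1).
\]
Thus Theorem~\ref{thm:exact} does not extend to $n=6$.
\end{example}

\section{The Extremal Graph}\label{sec:exact}

To obtain the exact minimum, we repeat the argument of Section~\ref{sec:growth} with a slightly larger scale.
Let $\zeta\ge0$ and $B:=b(1+\zeta)$.
We call a vertex $v$ \emph{$\zeta$-critical} if $d(v)\ge k$ and
\begin{equation}\label{eq:critical}
   \eps_i\ge0\quad\text{for all } i,\qquad g_{ij}^2\le u_iu_j-1+\zeta^2\quad\text{for all } i\ne j.
\end{equation}
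The \emph{excess} of $v$ is
\[
   \xi(v):=2B(1-p_v)-2b=d(v)-2b+\sum_i\delta_i.
\]
A $\zeta$-critical vertex satisfies $\xi(v)\ge d(v)-2b$, and its row equations give $\mu_i\le B$ for every $i$.
A \emph{branch vertex} is a vertex with at least three neighbors.

\begin{lemma}\label{lem:excess}
There is an absolute constant $N\ge8$ such that, if $b\ge N$ and $0\le\zeta\le1/N$, then every $\zeta$-critical vertex $v$ has the following properties.
\begin{enumerate}[label=(\roman*)]
   \item The vertex $v$ has at least two neighbors.
   \item If $v$ has exactly two neighbors and $\xi(v)<0$, then $\xi(v)\ge-1/24$, and one of the bundles at $v$ has multiplicity between $b/2$ and $a$.
   \item If $v$ is a branch vertex, then $\xi(v)\ge1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $\mu_i\le B<k$.

For (ii), note that $\xi(v)<0$ forces $d(v)=k$ and $\sum_i\delta_i<1$.
Let $x,y$ be the neighbors of $v$, with $\mu_x>\mu_y$.
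Then $b/2\le k-B\le\mu_y\le a$, and so $\eps_x,\eps_y\le2/b$.
By~\eqref{eq:critical}, we have $g_{xy}\le1/24$ when $N$ is large.
Subtracting the two row equations gives
\[
   \delta_y-\delta_x=(\mu_x-\mu_y)(1-g_{xy})\ge\frac{23}{24}.
\]
Hence $\xi(v)=\delta_x+\delta_y-1\ge-1/24$.

Suppose that (iii) fails for every $N$.
Then there is a sequence of $\zeta$-critical branch vertices with $\xi(v)<1/2$, $b\to\infty$, and $\zeta\to0$.
Write $d:=d(v)$ and $\Delta:=\sum_i\delta_i$.
We have $d\in\{2b-1,2b\}$ and $\Delta<3/2$, and so $u_i<5/2$ for every $i$.
By the row equation, the Cauchy--Schwarz inequality, and~\eqref{eq:critical},
\[
   (B-\mu_i-\delta_i)^2\le d\sum_j\mu_j(u_iu_j-1+\zeta^2)=d\,(d\eps_i+u_i\Delta+d\zeta^2).
\]
Dividing by $b^2$ gives $(1-\mu_i/b)^2\le4\eps_i+o(1)$, uniformly in $i$.

Let $W$ be the set of neighbors with $\mu_i\le0.9b$, and let $L:=\sum_{w\in W}\mu_w$.
Far enough along the sequence, every $w\in W$ has $\eps_w\ge1/500$, and hence $L\le750$.
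Since all multiplicities are at most $B$, exactly two neighbors $x,y$ lie outside $W$, and $\mu_x,\mu_y=(1+o(1))b$.
It follows that $\eps_x,\eps_y=o(1)$, and then $g_{xy}=o(1)$ by~\eqref{eq:critical}.
Also, $L\ge1$ because $v$ is a branch vertex.

Let $w\in W$.
The row equation of $w$ gives $g_{wx}+g_{wy}=1+o(1)$, while~\eqref{eq:path} gives $g_{wx}g_{wy}=o(1)$.
Thus one of $g_{wx},g_{wy}$ is $1+o(1)$ and the other is $o(1)$.
Applying~\eqref{eq:critical} to the larger one gives $\eps_w\ge1-o(1)$.
Hence $\Delta\ge L-o(1)$.
Since $d-2b+\Delta<1/2$, we eventually have $L=1$ and $d=k$.

Now $W=\{w\}$, and $\mu_x+\mu_y=k-1$ is even.
Subtracting the row equations of $x$ and $y$ gives
\[
   \delta_y-\delta_x=(\mu_x-\mu_y)(1-g_{xy})+(g_{wx}-g_{wy}).
\]
Here $\mu_x-\mu_y$ is even and $|g_{wx}-g_{wy}|=1+o(1)$, so $|\delta_y-\delta_x|\ge1-o(1)$.
Therefore $\Delta=\delta_w+\delta_x+\delta_y\ge2-o(1)$, which contradicts $\Delta<3/2$.
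\end{proof}

Vertices with two neighbors may have negative excess.
The next lemma shows that the branch vertices compensate for them.

\begin{lemma}\label{lem:discharge}
Let $N,b,\zeta$ be as in Lemma~\ref{lem:excess}.
Let $G$ be a $k$-edge-connected graph that has a branch vertex and in which every vertex is $\zeta$-critical.
Then $\sum_v\xi(v)\ge0$.
\end{lemma}

\begin{proof}
A \emph{thread} is a path of bundles, possibly closed, whose ends are branch vertices and whose interior vertices have exactly two neighbors.
By Lemma~\ref{lem:excess}, every vertex of negative excess is an interior vertex of a unique thread.
Call a thread \emph{deficient} if it contains such a vertex.

Any two bundles of a thread form an edge cut.
Hence a thread has at most one bundle of multiplicity at most $a$.
By Lemma~\ref{lem:excess}(ii), a deficient thread therefore contains at most two vertices of negative excess, their total excess is at least $-1/12$, and all bundles of the thread have multiplicity at least $b/2$.

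Charge $1/12$ for each deficient thread to one of its ends.
A branch vertex $v$ is an end of at most $2d(v)/b$ deficient threads, so it is charged at most $d(v)/(6b)$.
If $d(v)\le3b$, then this charge is at most $1/2\le\xi(v)$.
If $d(v)>3b$, then it is at most $d(v)/3\le d(v)-2b\le\xi(v)$.
Thus the total excess is nonnegative.
\end{proof}

It remains to put the pieces together.

\exact*

\begin{proof}
Let $N$ be the constant of Lemma~\ref{lem:excess}, taken to be an integer.
Choose $k_0\ge2N$ so large that Proposition~\ref{prop:bounded} applies for all odd $k\ge k_0$ and all $7\le n\le N$.
We use induction on $n$.
Let $n\ge N+1$, and suppose that $\tau(G)\le T_n$.
We must show that $G$ is isomorphic to $C_{k,n}$.

Put
\[
   \eta:=\frac{a}{an+1},\qquad \zeta:=\frac{\eta}{1-\eta}=\frac{a}{a(n-1)+1}<\frac1{n-1}\le\frac1N,
\]
so that $B=b/(1-\eta)$.
Since $n-2\ge7$, the induction hypothesis applies to every graph obtained from $G$ by identifying two or three vertices.
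By Lemma~\ref{lem:green}, at every vertex we have
\[
   u_i\ge B\,\frac{T_{n-1}}{T_n}=1,\qquad
   u_iu_j-g_{ij}^2\ge B^2\,\frac{T_{n-2}}{T_n}=\frac{1-2\eta}{(1-\eta)^2}=1-\zeta^2\quad(i\ne j).
\]
Thus every vertex is $\zeta$-critical.
By~\eqref{eq:foster},
\[
   \sum_v\xi(v)=2B(n-1)-2bn=2b\bigl(\zeta(n-1)-1\bigr)<0.
\]
By Lemma~\ref{lem:discharge}, the graph $G$ has no branch vertex.
Hence, by Lemma~\ref{lem:excess}(i), it is a cycle of $n$ bundles.

If all multiplicities are at least $b$, then $\tau(G)\ge nb^{n-1}>T_n$, a contradiction.
So one bundle has multiplicity $a-j$ for some $0\le j<a$.
By edge-connectivity, all other bundles have multiplicity at least $b+j$.
Therefore
\[
   \tau(G)\ge F(j):=(b+j)^{n-2}\bigl(b+j+(n-1)(a-j)\bigr),
\]
with equality only if they all have multiplicity exactly $b+j$.
The function $\log F$ is concave on $[0,a]$, and $F(0)=T_n$.
Moreover, since $n\ge9$,
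\[
   F(a)=k^{n-1}\ge(3/2)^{n-1}b^{n-1}>nb^{n-1}>T_n.
\]
Thus $F(j)>T_n$ for $j>0$.
It follows that $j=0$ and that equality holds, so $G$ is isomorphic to $C_{k,n}$.
\end{proof}

\end{document}
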